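# A short proof of Dyakonov's local *abc* theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyakonov extended the Mason–Stothers theorem to analytic functions on a bounded domain, using Carleson's formula for the Dirichlet integral and an inequality of Vinogradov and Shirokov. We obtain both of his estimates from the argument principle and a change of variables. The proof gives a stronger result: the factor in his bounds that measures the boundary oscillation of the Wronskian can be deleted. A second short argument does the same for his theorem on infinitely many zeros, and replaces its unspecified constant by the optimal value 1.

## 1. Known results and what is new

Let $f_0,\dots,f_n$ be analytic on a domain $\Omega\subset\mathbb C$. Put

$$f_{n+1}=f_0+\dots+f_n,\qquad W=\det\big(f_j^{(i)}\big)_{0\le i,j\le n},$$

and assume that the Wronskian $W$ is not identically zero. Define

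$$k(a)=\max_{0\le j\le n+1}\operatorname{ord}_a f_j,\qquad N=\sum_{a\in\Omega}k(a),\qquad \widetilde N=\#\{a\in\Omega:k(a)>0\}.$$

In Dyakonov's notation [6], $\mathbf B$ is the least common multiple of the Blaschke products of $f_0,\dots,f_{n+1}$, and $\mathcal B$ is the radical of their product. Thus $\mathbf B$ vanishes to order $k(a)$ at $a$, and $\mathcal B$ to order $\min\{k(a),1\}$. So $N$ and $\widetilde N$ are his $N_\Omega(\mathbf B)$ and $N_\Omega(\mathcal B)$.

His main results assume the following.

> **(H)** $\Omega$ is the interior of a rectifiable Jordan curve, the $f_j$ are analytic on a neighbourhood of $\overline\Omega$, and $m:=\min_{\partial\Omega}|W|>0$.

With $dA$ denoting area and $ds$ arc length, set

$$\lambda^2=\frac1{\pi m^2}\int_\Omega|W'|^2\,dA,\qquad \kappa=\frac1{2\pi m}\int_{\partial\Omega}|W'|\,ds,\qquad \mu=\frac1m\max_{\partial\Omega}|W|.$$

**Dyakonov's theorem** [6, Theorems 2.1 and 2.2]. *Under* (H),

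$$N\le\lambda^2+n\mu^2\widetilde N\qquad\text{and}\qquad N\le\kappa+n\mu\widetilde N. \tag{1}$$

The case of the disk was announced in [5]. Applied to polynomials on large disks, (1) recovers the theorem of Mason [9] and Stothers [10].

The proof in [6] builds $\mathbf B$ and $\mathcal B$ from a Riemann map and writes $W\mathcal B^n=F\mathbf B$ with $F$ analytic. It then estimates a norm of this product from above and from below. The first inequality uses Carleson's formula [1], and the second uses the Vinogradov–Shirokov inequality [11]. Both tools are transplanted conformally from the disk. The later paper [7] applies the same scheme to other norms and also has the factor $\mu$. I know of no published proof of (1) by a different method.

We prove the following. It contains both inequalities in (1), since $\mu\ge1$.

**Theorem 1.** *Under* (H),

$$N\le\min\{\lambda^2,\kappa\}+n\widetilde N.$$

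The ingredients of the proof are classical. The new observation is that $\lambda^2$ and $\kappa$ each bound the number of zeros of $W$ itself, so no product has to be estimated. This removes the Riemann map and its boundary theory, the Blaschke products, and both factorization results.

Section 2 is the complete proof. Section 3 proves stronger forms of the remaining estimates of [6], namely Proposition 2.3 and Theorem 4.1. Section 4 discusses sharpness. No lemma of [6] is assumed.

## 2. Proof of Theorem 1

Let $Z$ be the number of zeros of $W$ in $\Omega$, counted with multiplicity.

**Step 1: $N\le Z+n\widetilde N$.** This is the usual Wronskian step in proofs of *abc* theorems; compare [6, 8].

For each $j\le n+1$, we can write $W$ as a determinant of analytic functions with one column equal to $(f_j,f_j',\dots,f_j^{(n)})^T$. For $j=n+1$, add all the other columns to the first. In particular, no $f_j$ vanishes identically. Every entry of this column has order at least $\operatorname{ord}_af_j-n$ at $a$. Hence

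$$k(a)\le\operatorname{ord}_aW+n. \tag{2}$$

Summing over the $\widetilde N$ points with $k(a)>0$ gives the claim.

**Step 2: $Z\le\min\{\lambda^2,\kappa\}$.** We may assume that $W$ is nonconstant, since otherwise $Z=0$. Let $\nu(w)$ be the number of solutions of $W(z)=w$ in $\Omega$, counted with multiplicity. For $|w|<m$, the argument principle gives

$$\nu(w)=\frac1{2\pi i}\int_{\partial\Omega}\frac{W'(z)}{W(z)-w}\,dz. \tag{3}$$

Taking $w=0$ and using $|W|\ge m$ on $\partial\Omega$, we get $Z\le\kappa$.

The right side of (3) is continuous and integer-valued on the disk $|w|<m$. So $\nu(w)=Z$ throughout that disk. Since $|W'|^2$ is the Jacobian of $W$, a change of variables gives

$$\int_\Omega|W'|^2\,dA=\int_{\mathbb C}\nu\,dA\ \ge\ \pi m^2Z. \tag{4}$$

That is, $Z\le\lambda^2$. ∎

*The two textbook facts used.* The argument principle holds for null-homologous closed rectifiable curves [2, Ch. V, §3]. It applies here because $\partial\Omega$, positively oriented, has winding number 1 on $\Omega$ and 0 off $\overline\Omega$.

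The equality in (4) is the ordinary change of variables. Discard the finitely many critical points of $W$ in $\Omega$. Split the rest into countably many disjoint Borel sets, each lying in a disk on which $W$ is injective, and add the results. The same area count is already used in [6], for Blaschke products.

## 3. Weaker boundary regularity and infinitely many zeros

Now let $\Omega$ be the unit disk $\mathbb D$, with boundary $\mathbb T$. We drop (H) and put $m=\operatorname{ess\,inf}_{\mathbb T}|W|$. The quantities $\lambda$, $\kappa$ and $\mu$ are defined as before, with an essential supremum in $\mu$. For $f(z)=\sum_{l\ge0}\widehat f(l)z^l$, write

$$D_\alpha(f)=\sum_{l\ge1}l^\alpha|\widehat f(l)|^2\in[0,\infty].$$

In particular, $D_1(f)=\frac1\pi\int_{\mathbb D}|f'|^2\,dA$. We use the convention $0\cdot\infty=0$.

Assuming $m>0$, Dyakonov proves two further results.

- **[6, Proposition 2.3].** Suppose $N<\infty$. The first inequality of (1) holds if each $f_j^{(n)}$ is bounded and has finite $D_1$. The second holds if each $f_j^{(n+1)}$ is in $H^1$.
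- **[6, Theorem 4.1].** Let $0<\alpha<1$. There is a constant $c_\alpha>0$ such that, whenever each $f_j^{(n)}$ is bounded and has finite $D_\alpha$,

$$c_\alpha D_\alpha(\mathbf B)\le m^{-2}D_\alpha(W)+n\mu^2D_\alpha(\mathcal B). \tag{5}$$

The proof of (5) rests on a two-sided factorization estimate from [4], which we do not need.

**Theorem 2.** *Let $f_0,\dots,f_n$ be analytic on $\mathbb D$, with $W\in H^2$ and $m>0$. Suppose that the zeros of $f_0,\dots,f_{n+1}$ satisfy the Blaschke condition, so that $\mathbf B$ and $\mathcal B$ are defined.*

*(a) For $0<\alpha\le1$,*

$$D_\alpha(\mathbf B)\le m^{-2}D_\alpha(W)+nD_\alpha(\mathcal B).$$

*(b) If $N<\infty$, then $N\le\lambda^2+n\widetilde N$. If also $W'\in H^1$, then $N\le\kappa+n\widetilde N$.*

We use three basic facts about Hardy spaces [3, Chs. 2–3].

1. A function in $H^2$ is the Poisson integral of its boundary values.
2. The zeros of a nonzero $f\in H^2$ satisfy the Blaschke condition. If $\theta$ is their Blaschke product, then $|\theta|=1$ a.e. on $\mathbb T$ and $f/\theta\in H^2$.
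3. If $f'\in H^1$, then $f$ extends continuously to $\overline{\mathbb D}$.

Theorem 2 contains both of the quoted results. Under any of their hypotheses, $f_j^{(n)}$ is bounded (by fact 3 in the $H^1$ case). By integration, so are $f_j,\dots,f_j^{(n-1)}$. Hence $W\in H^\infty$, and the Blaschke condition holds by fact 2. If each $f_j^{(n+1)}$ is in $H^1$, the product rule gives $W'\in H^1$.

**Proof of (a).** Let $P$ denote the Poisson integral. For $f\in H^2$, consider Garsia's function

$$\Phi_f(z)=P[|f|^2](z)-|f(z)|^2,\qquad z\in\mathbb D.$$

For a Blaschke product $B$ we have $\Phi_B=1-|B|^2$. The idea of using $\Phi_f$ to isolate an inner factor is taken from Dyakonov [7, §2]. We apply it to $W$ alone, and then integrate.

Write $W=\theta G$, where $\theta$ is the Blaschke product of $W$. Put $u=P[|W|^2]=P[|G|^2]$. Then $u\ge m^2$. Also $|G|^2\le u$, by fact 1 and the Cauchy–Schwarz inequality. Therefore

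$$\Phi_W=u-|\theta|^2|G|^2\ \ge\ u\,(1-|\theta|^2)\ \ge\ m^2\Phi_\theta.$$

The inequality (2) is local, so it still holds. It says that $\mathbf B$ is a subproduct of $\theta\mathcal B^n$, whence $|\mathbf B|\ge|\theta|\,|\mathcal B|^n$. Since $1-xy\le(1-x)+(1-y)$ for $x,y\in[0,1]$, we obtain

$$\Phi_{\mathbf B}\ \le\ \Phi_\theta+n\Phi_{\mathcal B}\ \le\ m^{-2}\Phi_W+n\Phi_{\mathcal B}\qquad\text{on }\mathbb D. \tag{6}$$

For $t>0$, let $E_t(f)$ be the mean of $\Phi_f$ on the circle $|z|=e^{-t/2}$. The mean value property of $P[|f|^2]$ and Parseval's identity give

$$E_t(f)=\sum_{l\ge1}(1-e^{-lt})\,|\widehat f(l)|^2.$$

Averaging (6) over this circle yields

$$E_t(\mathbf B)\le m^{-2}E_t(W)+nE_t(\mathcal B). \tag{7}$$

If $0<\alpha<1$, the substitution $s=lt$ shows that

$$\int_0^\infty\frac{1-e^{-lt}}{t^{1+\alpha}}\,dt=C_\alpha l^\alpha,\qquad C_\alpha=\int_0^\infty\frac{1-e^{-s}}{s^{1+\alpha}}\,ds\in(0,\infty).$$

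Integrate (7) against $t^{-1-\alpha}dt$. All terms are nonnegative, so we may integrate termwise. Cancelling $C_\alpha$ gives (a).

If $\alpha=1$, divide (7) by $t$ and let $t\downarrow0$. Since $(1-e^{-lt})/t$ increases to $l$, monotone convergence gives (a). ∎

**Proof of (b).** A finite Blaschke product $B$ of degree $d\ge1$ maps $\mathbb D$ into $\mathbb D$. By (3), applied to $B$, it takes each value in $\mathbb D$ exactly $d$ times. The equality in (4) then gives $D_1(B)=d$, which is also true for $d=0$. So the first assertion is the case $\alpha=1$ of (a).

If $W'\in H^1$, then $W$ is continuous on $\overline{\mathbb D}$. Hence $m_r:=\min_{|z|=r}|W|$ tends to $m$ as $r\uparrow1$. For $r$ close to 1, we have $m_r>0$, and the disk $|z|<r$ contains all the zeros of all the $f_j$. Theorem 1 on that disk gives

$$N\le\frac1{2\pi m_r}\int_{|z|=r}|W'|\,ds+n\widetilde N\le\frac{\|W'\|_{H^1}}{m_r}+n\widetilde N.$$

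Letting $r\uparrow1$ gives $N\le\kappa+n\widetilde N$. ∎

## 4. Sharpness

We use Dyakonov's example [6, Example 1]. Let $n\ge1$, fix $a\in\Omega$, and take

$$f_0=1,\qquad f_j=\varepsilon(z-a)^j\quad(1\le j\le n).$$

Choose $\varepsilon>0$ so small that $f_{n+1}$ has no zeros in $\overline\Omega$. The Wronskian matrix is triangular, and $W$ is a nonzero constant. Thus $\lambda=\kappa=0$, $N=n$ and $\widetilde N=1$. So equality occurs in Theorem 1 for every $\Omega$ and every $n\ge1$.

For $\Omega=\mathbb D$, $a=0$ and $n=1$, the example has $\mathbf B=\mathcal B=z$, $D_\alpha(W)=0$ and $\mu=1$. Hence (5) fails for every $c_\alpha>1$. By Theorem 2, the optimal constant in (5) is exactly $c_\alpha=1$.

Finally, deleting $\mu$ can change the leading term of the bound. Take $\Omega=\mathbb D$, $a=0$ and any $n\ge1$, and multiply every $f_j$ in the example by $g=e^{z/(n+1)}$. The zeros are unchanged, so $N=n$ and $\widetilde N=1$. The Wronskian is multiplied by $g^{n+1}=e^z$, so $\mu=e^2$, while $\lambda$ and $\kappa$ do not depend on $n$. As $n\to\infty$, the bounds in (1) are $e^4n+O(1)$ and $e^2n+O(1)$. Theorem 1 gives the asymptotically exact bound $n+O(1)$.
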